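\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\let\epsilon\varepsilon
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\A{{\bf A}}
\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\X{{\mathcal X}}
\def\m{{\mathfrak m}}
\def\aa{{\mathfrak a}}
\def\Qp{{\Q_p}}
\def\Cp{{{\bf C}_p}}
\def\Qpbar{{\overline{\Q}_p}}
\def\Gal{{\mathrm{Gal}}}
\def\Aut{{\mathrm{Aut}}}

\title{Kronecker's congruence and Lubin-Tate theory in height two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a finite extension of $\Qp$, with uniformizer $\pi$ and residue field $\F_q$. By the lemma of Lubin and Tate, every power series $\pi T+\cdots$ congruent to $T^q$ comes from a formal group. We prove the corresponding statement in height two: every hermitian series congruent to $(X-Y^q)(Y-X^q)$ whose constant term is a uniformizer is an equation for the Hecke correspondence of the Lubin-Tate deformation space, and its automorphisms are given by the units of the quaternion algebra over $F$. This describes the Lubin-Tate tower for $\mathrm{PGL}_2(F)$ by a single recursion, and gives explicit lifts of the fields of norms of ring class towers. We also prove a converse: if iterating an arbitrary series of this shape, not assumed hermitian, produces a Galois extension, then the series comes from a formal group of height two and the extension is a ring class tower.
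\end{abstract}

\subjclass{11S15; 11S20; 11S31; 11S82; 14L05}
\keywords{Lubin-Tate tower; Kronecker's congruence; field of norms; Hecke correspondence; non-Archimedean dynamical system; local class field theory}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a finite extension of $\Qp$, with uniformizer $\pi$ and residue field $\F_q$. Lubin-Tate theory \cite{LT65} rests on a rigidity statement: the power series $\pi T+\cdots\in\O_F[\![T]\!]$ that are congruent to $T^q$ modulo $\pi$ are all conjugate, and the invertible series commuting with one of them form a copy of $\O_F^\times$. One can therefore work with the polynomial $\pi T+T^q$. This theory has a converse. Berger \cite{Ber16} proved that a tower obtained by iterating a lift of Frobenius can only be Galois if it comes from a relative Lubin-Tate group. Poyeton \cite{Poy22} reached the same conclusion, up to a finite extension, for every Galois extension whose field of norms has a lift of finite height in the sense of \cite{Ber14}.

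In this article, we prove both the rigidity statement and a converse in height two. The series $[\pi](T)$ is then replaced by the Hecke correspondence on the deformation disc of a formal $\O_F$-module of height two, the group $\O_F^\times$ by the units of the quaternion division algebra $D$ over $F$, and the congruence with $T^q$ by Kronecker's congruence.

Let $K$ be the unramified quadratic extension of $F$ and let $\sigma$ generate $\Gal(K/F)$. We say that $\Phi\in\O_K[\![X,Y]\!]$ is a \emph{Kronecker series} if $\Phi(0,0)$ is a uniformizer and
$$\Phi(X,Y)\equiv (X-Y^q)(Y-X^q) \bmod \pi.$$
We say that it is \emph{hermitian} if $\Phi^\sigma(Y,X)=\Phi(X,Y)$. The simplest example is the polynomial $(X-Y^q)(Y-X^q)-\pi$. Our first result is the following:

\begin{theo}\label{thmA}
Let $\Phi$ be a hermitian Kronecker series.
\begin{enumerate}
\item If $\Psi$ is another one, there is an invertible $h\in T\cdot\O_K[\![T]\!]$ such that $\Psi(h(X),h^\sigma(Y))$ is the product of $\Phi$ by a unit.
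\item In a suitable coordinate, $\Phi=0$ is the Hecke correspondence on the deformation disc of the formal $\O_F$-module of height two.
\item The automorphisms $h$ of the disc over $\O_K$ such that $(h,h^\sigma)$ preserves the curve $\Phi=0$ form a group isomorphic to $\O_D^\times/\O_F^\times$, which acts as it does on the deformation disc.
\end{enumerate}
\end{theo}

As in height one, we are now free to pick the most convenient series. This leads to the following description of the Lubin-Tate tower, which has the same form for all $F$. Given $a\in\m_{\Qpbar}$, consider the sequences $(y_n)_{n\geq1}$ in $\Qpbar$ such that
\begin{equation}\label{rec}
y_1^q+\frac{\pi}{y_1}=a,\qquad y_{n+1}^q+\frac{\pi}{y_{n+1}}=y_n+\Big(\frac{\pi}{y_n}\Big)^q,\qquad y_{n+1}\neq\frac{\pi}{y_n}.
\end{equation}
The \emph{ring class field} of $K/F$ of level $n\geq 1$ is the abelian extension of $K$ with norm group $F^\times(1+\pi^n\O_K)$, and the \emph{ring class tower} is the union of these fields.

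\begin{theo}\label{thmB}
There is a coordinate on the deformation disc such that, for all $a\in\m_{\Qpbar}$, the solutions of \eqref{rec} are in $\Gal(\Qpbar/K(a))$-equivariant bijection with the $F$-lines in the rational Tate module of the formal module with parameter $a$. If $a\in\m_K$, then $y_n$ is a uniformizer of the ring class field of level $n$.
\end{theo}

We then turn to the converse. The definition of a Kronecker series makes sense over any finite extension $K$ of $\Qp$ with residue field $\F_{q^2}$, with no subfield $F$ given. We consider such series up to separate changes of the variables $X$ and $Y$. A \emph{chain} for $\Phi$ is a sequence $(u_n)_{n\geq0}$ in $\m_{\Qpbar}$ such that $\Phi(u_n,u_{n+1})=0$ for $n$ even, $\Phi(u_{n+1},u_n)=0$ for $n$ odd, and $u_{n+2}\neq u_n$ for all $n$.

\begin{theo}\label{thmC}
Let $K$ be a finite extension of $\Qp$ with residue field $\F_{q^2}$, let $\Phi\in\O_K[\![X,Y]\!]$ be a Kronecker series, let $(u_n)$ be a chain with $u_0\in\m_K$ and let $K_\infty=\bigcup K(u_n)$. The following are equivalent:
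\begin{enumerate}
\item the extension $K_\infty/K$ is Galois;
\item $K$ is the unramified quadratic extension of a subfield $F$, and $\Phi$ is isomorphic to a Kronecker series which is hermitian for $K/F$;
\item $K$ is the unramified quadratic extension of a subfield $F$, and $K_\infty$ is the ring class tower of $K/F$.
\end{enumerate}
\end{theo}

Thus the Galois condition alone produces the field $F$, the formal module and the quaternion algebra. Along the way, we show that a Kronecker series is determined up to isomorphism by the field $K_\infty$. We also obtain lifts of fields of norms which are not of finite height, although the Galois group acts by power series:

\begin{theo}\label{thmD}
The Galois action on the field of norms of the ring class tower of $K/F$ is liftable, with series $F_g\in\O_K[\![T]\!]$ and with Frobenius $s\circ s$, where $s(T)\equiv T^q$ is the algebraic function defined by $s(y+(\pi/y)^q)=y^q+\pi/y$.
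\end{theo}

Symmetric lifts of Kronecker's congruence on projective curves were studied by Ihara \cite{Iha79}. In equal characteristic, recursions such as \eqref{rec} come from factoring an additive polynomial and are familiar from Drinfeld modular towers \cite{Elk01}. For $F=\Qp$, particular equations for the Hecke correspondence were obtained from elliptic curves and modular forms by Rezk \cite{Rez08} for $p=2$ and by Zhu \cite{Zhu19} for all $p$. Rezk's equations are the case $q=2$, $\pi=-2$ of \eqref{rec}. Theorem \ref{thmA} holds for every $F$, has a local proof, and shows that any equation of the right shape will do. Other descriptions of the action of $\O_D^\times$ can be found in \cite{GH94} and \cite{Sal25}.

The link between isogenies of Lubin-Tate groups and ring class fields is due to Gross \cite{Gro86}. For $F=\Qp$, Wei \cite{Wei26} recently lifted the field of norms of the ring class tower by means of the Gross-Hopkins period map. Theorem \ref{thmD} extends this to all $F$, with a Frobenius in closed form. The proof of theorem \ref{thmC} adapts two ideas of \cite{Ber16} and \cite{Poy22}: Galois conjugates are interpolated by power series (see also \cite{CD15}), and the weights of a character are read off from conjugates of the sequence $(u_n)$. It also uses the Lie logarithm of \cite{Lub94}.

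Our method is specific to height two. In higher height, the reduction of a Hecke correspondence is no longer a union of graphs of Frobenius maps, and we prove nothing in that case. Nor do we answer Berger's general question of which fields of norms can be lifted.

\section{Kronecker series}

Throughout the article, $K$ is a finite extension of $\Qp$ whose residue field $k$ has $q^2$ elements, $\pi$ is a uniformizer of $K$, and $v$ is the valuation on $\Cp$ with $v(\pi)=1$. We write $\G_L=\Gal(\Qpbar/L)$. A \emph{conjugation} of $K$ is an automorphism $\sigma$ of order two which induces $x\mapsto x^q$ on $k$. When one is given, we let $F=K^\sigma$ and choose $\pi$ in $F$. A bar denotes reduction modulo $\pi$. For $f\in k[\![t]\!]$, the series $f^{(q)}$ is obtained by raising the coefficients of $f$ to the power $q$.

Let $\kappa(X,Y)=(X-Y^q)(Y-X^q)$. The Kronecker series are the $\Phi=\kappa+\pi R$ with $R\in\O_K[\![X,Y]\!]^\times$. For such a series, $B_\Phi=\O_K[\![X,Y]\!]/(\Phi)$ is a regular local ring of dimension two, with maximal ideal $(X,Y)$. For $b\in B_\Phi$, let
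$$b_{[0]}=\overline b(t^q,t)\in k[\![t]\!],\qquad b_{[1]}=\overline b(t,t^q)\in k[\![t]\!]$$
be its restrictions to the two branches of the curve $\kappa=0$. Both vanish if and only if $b\in\pi B_\Phi$.

\begin{defi}
A series $h\in\O_K[\![T]\!]$ is \emph{invertible} if $h(0)\in\m_K$ and $h'(0)\in\O_K^\times$. An \emph{isomorphism} $\Phi\to\Psi$ of Kronecker series is a pair $(h_0,h_1)$ of invertible series such that $\Psi(h_0(X),h_1(Y))$ is divisible by $\Phi$.
\end{defi}

The quotient is then a unit, because both series have order two modulo $\pi$. Hence isomorphisms can be composed and inverted.

\begin{lemm}\label{reduction}
Let $\Phi,\Psi$ be Kronecker series, let $h_0,h_1$ be invertible, and let $E$ be the image of $\Psi(h_0(X),h_1(Y))$ in $B_\Phi$.
\begin{enumerate}
\item We have $E\in\pi B_\Phi$ if and only if $\overline h_1=\overline h_0^{(q)}$.
\item Assume that this holds. There are $U_0,U_1\in k[\![t]\!]^\times$ such that replacing each $h_i$ by $h_i+\pi^mg_i$, with $m\geq1$ and $g_i\in\O_K[\![T]\!]$, replaces $E$ by $E+\pi^mb$, where $b_{[i]}=t\,U_i(t)\,\overline g_i(t^q)$.
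\item An isomorphism $\Phi\to\Psi$ is determined by its reduction.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $E_{[0]}=(\overline h_0(t^q)-\overline h_1(t)^q)(\overline h_1(t)-\overline h_0(t^q)^q)$. The second factor is of the form $tU_0(t)$ with $U_0$ a unit, and the first one vanishes if and only if $\overline h_0=\overline h_1^{(q)}$. In the same way, $E_{[1]}=0$ if and only if $\overline h_1=\overline h_0^{(q)}$. These two conditions are equivalent because $k=\F_{q^2}$, which proves (1).

Item (2) follows from Taylor's formula, since $\partial_X\Psi\equiv Y-X^q$ and $\partial_Y\Psi\equiv X-Y^q$ modulo $\pi$. If two distinct isomorphisms had the same reduction, their difference would be $\pi^m(g_0,g_1)$ with $m\geq 1$ and $(\overline g_0,\overline g_1)\neq0$. Then (2) would give $\pi^mb=0$ with $b\neq0$, whereas $B_\Phi$ is a domain.
\end{proof}

Given a conjugation $\sigma$, we write $\Phi^*(X,Y)=\Phi^\sigma(Y,X)$, so that $\Phi$ is hermitian when $\Phi^*=\Phi$.

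\begin{lemm}\label{h90}
If $\Phi$ is a Kronecker series and $(\Phi^*)=(\Phi)$, then this ideal is generated by a hermitian Kronecker series.
\end{lemm}

\begin{proof}
We have $\Phi^*=\epsilon\Phi$ with $\epsilon\equiv1 \bmod\pi$. Choose $\theta\in\O_K$ with $\theta+\sigma(\theta)=1$. Then $\theta\Phi+\sigma(\theta)\Phi^*$ is hermitian, and it is the product of $\Phi$ by a series congruent to $1$ modulo $\pi$.
\end{proof}

\begin{exem}\label{model}
Let $x,y$ be the coordinates of $\O_F[\![X,Y]\!]$ defined by $X=x+y^q$ and $Y=y+x^q$. Modulo $\pi$, we have $X-Y^q=x-x^{q^2}$ and $Y-X^q=y-y^{q^2}$. Hence
$$\Phi_\pi=(xy-\pi)(1-x^{q^2-1})(1-y^{q^2-1})$$
is a Kronecker series. It is symmetric with coefficients in $\O_F$, and so it is hermitian. Its zeroes in the open bidisc are parametrized bijectively by the $y$ with $0<v(y)<1$, through
$$(X,Y)=\big(y^q+\pi/y,\ y+(\pi/y)^q\big).$$
\end{exem}

\section{A Lubin-Tate lemma in height two}

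In this section, we fix a conjugation $\sigma$ and prove item (1) of theorem \ref{thmA}. As in \cite{LT65}, the proof is by successive approximations, and it works because the error is always divisible by $\pi$. The approximation takes place in the ring $B_\Phi$, in which $\pi$ has order two.

\begin{prop}\label{LTlemma}
If $\Phi$ and $\Psi$ are hermitian Kronecker series, there is an invertible $h\in T\cdot\O_K[\![T]\!]$ such that $(h,h^\sigma)$ is an isomorphism $\Phi\to\Psi$.
\end{prop}

\begin{proof}
Let $B=B_\Phi$ and let $\m$ be its maximal ideal, so that $\mathrm{gr}\,B=k[X,Y]$. Let $r,r'\in\F_q^\times$ be the reductions of $\Phi(0,0)/\pi$ and $\Psi(0,0)/\pi$. The initial form of $\pi$ in $\mathrm{gr}\,B$ is $-XY/r$. The involution $*$ acts on $B$, and on $\mathrm{gr}\,B$ by $aX^iY^j\mapsto a^qX^jY^i$.

For $h$ invertible, let $E(h)=\Psi(h(X),h^\sigma(Y))\in B$. This element is fixed by $*$ since $\Psi$ is hermitian, and it is divisible by $\pi$ by lemma \ref{reduction}. Its initial form is therefore fixed by $*$ and divisible by $XY$.

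Choose $c\in\O_K^\times$ with $\overline c^{\,q+1}=r'/r$. The term of degree two of $E(cT)$ is $\overline c^{\,q+1}XY-r'XY/r=0$, so that $E(cT)\in\m^3$. Now let $w\geq2$, and let $h\in T\cdot\O_K[\![T]\!]$ be such that $h'(0)\equiv c \bmod \pi$ and $E(h)\in\m^{w+1}$. Since the trace $k\to\F_q$ is onto, the class of $E(h)$ in $\mathrm{gr}^{w+1}B$ can be written as $e+e^*$, with
$$e=\sum_{i\geq j\geq1,\ i+j=w+1}e_{ij}X^iY^j.$$
Let $g(T)=\sum g_{ij}\pi^{j-1}T^{i-j+1}$, the sum being over the same indices, with $g_{ij}\in\O_K$ to be chosen. Then $g(0)=0$, $g'(0)\in\m_K$ and $g(X)\in\m^w$. The partial derivatives of $\Psi$ at $(h(X),h^\sigma(Y))$ are congruent to $\sigma(c)Y$ and $cX$ modulo $\m^2$. As $2w\geq w+2$, we get
$$E(h+g)\equiv E(h)+\sigma(c)Yg(X)+\big(\sigma(c)Yg(X)\big)^* \bmod \m^{w+2}.$$
The class of $\sigma(c)Yg(X)$ in $\mathrm{gr}^{w+1}B$ is $\sum\overline c^{\,q}(-r)^{1-j}\,\overline g_{ij}X^iY^j$. We choose the $g_{ij}$ so that it equals $-e$, and then $E(h+g)\in\m^{w+2}$. The monomials $\pi^aT^b$ in $g$ satisfy $2a+b=w$. The process therefore converges in $\O_K[\![T]\!]$, and its limit satisfies $E(h)=0$.
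\end{proof}

\begin{exem}
Let $j\in W(\F_{p^2})$ lift a supersingular invariant other than $0$ and $1728$, and let $M_p$ be the classical modular polynomial of level $p$. By Kronecker's congruence and the regularity of $X_0(p)$ at this point \cite[VI.6]{DR73}, the series $-M_p(j+X,\sigma(j)+Y)$ is a hermitian Kronecker series. After a change of coordinate on the residue disc of $j$, and the conjugate change on that of $\sigma(j)$, the modular equation thus becomes exactly $(X-Y^p)(Y-X^p)=p$.
\end{exem}

\section{Kronecker-iterate extensions}\label{iterate}

In this section, $\Phi$ is any Kronecker series. Let $\A_K$ be the $p$-adic completion of $\O_K[\![T]\!][1/T]$, and let
$$\aa=\{z\in\Cp: v(z)\geq1/2\},\qquad \mathcal U=\{z\in\Cp: 0<v(z)\leq1/3\}.$$
We first describe the branch of the curve $\Phi=0$ which lifts $X=Y^q$.

\begin{lemm}\label{branch}
There is a unique $P\in\A_K$ with $P\equiv T^q \bmod\pi$ and $\Phi(P(T),T)=0$. It converges on $\mathcal U$, and for $z\in\mathcal U$ the following hold.
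\begin{enumerate}
\item We have $P(z)\equiv z^q \bmod\aa$ and $v(P(z))\geq2v(z)$. The series $\Phi(S,z)$ has $q$ other roots $S\in\m_{\Cp}$, counted with multiplicity, all of valuation $v(z)/q$.
\item We have $P(z(1+w))-P(z)=z^qw^q+(\pi/z)\,w\,V(w)$ for some $V\in\O_{\Cp}[\![w]\!]^\times$. In particular, $P'(z)\neq0$.
\item If $z'\equiv z \bmod\aa$, then $v(P(z')-P(z))\geq v(z'-z)+1/3$.
\end{enumerate}
\end{lemm}

\begin{proof}
Uniqueness follows from Hensel's lemma. Write $\Phi=\kappa+\pi R$ and let $A=\O_K[\![T,Z]\!]/(T^2Z-\pi)$, which maps to $\A_K$ by $Z\mapsto\pi/T^2$. If $S=T^q+TZW$ with $W\in A$, then
$$\Phi(S,T)=\pi\big(W(1-S^q/T)+R(S,T)\big),$$
where $S^q/T\in TA$. The map $W\mapsto -R(S,T)/(1-S^q/T)$ is a $T$-adic contraction of $A$, and its fixed point $W$ is a unit. Thus $P=T^q+(\pi/T)\,W(T,\pi/T^2)$, which converges on $\mathcal U$ and satisfies the first two claims of (1).

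In $\Phi(S,z)$, the constant coefficient has valuation at least $3v(z)$ and the coefficient of $S$ has valuation $v(z)$. Those of $S^2,\dots,S^q$ have valuation greater than $v(z)$, and that of $S^{q+1}$ is a unit. The Newton polygon gives the rest of (1).

For (2), note that $z^q((1+w)^q-1-w^q)$ is divisible by $pz^qw$, and that the series $W(z(1+w),\pi z^{-2}(1+w)^{-2})/(1+w)$ is congruent to $W(0,0)/(1+w)$ modulo $\m_{\Cp}$. Finally, (2) gives
$$v(P(z')-P(z))\geq\min\big(q\,v(z'-z),\ v(z'-z)+1-2v(z)\big),$$
which implies (3).
\end{proof}

Let $\Phi_n=\Phi$ for $n$ even and $\Phi_n(X,Y)=\Phi(Y,X)$ for $n$ odd. Let $P_n$ be the series attached to $\Phi_n$ by lemma \ref{branch}; we call the $P_n$ the \emph{branches} of $\Phi$. A chain satisfies $\Phi_n(u_n,u_{n+1})=0$ for all $n$.

We also read the indices of an isomorphism $(h_0,h_1):\Phi\to\Psi$ modulo $2$. Such an isomorphism sends a chain $(u_n)$ to the chain $(h_n(u_n))$. If the $Q_n$ are the branches of $\Psi$, then
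\begin{equation}\label{commute}
h_n\circ P_n=Q_n\circ h_{n+1}.
\end{equation}
This holds in $\A_K$ by Hensel's lemma, and on $\mathcal U$ by item (1) of lemma \ref{branch}.

Let $d_0=1$ and $d_n=(q+1)q^{n-1}$ for $n\geq1$. Let $\epsilon_n=1/d_n$ and $N_n=d_0+\cdots+d_n$. Note that $N_n=1+(d_{n+1}-d_1)/(q-1)<d_{n+1}$.

\begin{prop}\label{tower}
Let $(u_n)$ be a chain with $u_0\in\m_K$, let $K_n=K(u_n)$ and let $K_\infty=\bigcup K_n$.
\begin{enumerate}
\item We have $u_n=P_n(u_{n+1})$. The extension $K_n/K$ is totally ramified of degree $d_n$, and $u_n$ is a uniformizer of $K_n$ for $n\geq1$.
\item If $(z_m)$ is a chain with $z_m=u_m$ for $m\leq n$ and $z_{n+1}\neq u_{n+1}$, then $v(z_{n+1}-u_{n+1})=N_n\epsilon_{n+1}<1$.
\item The extension $K_\infty/K$ is strictly APF, and the subfields $K_n$ depend only on $K_\infty/K$.
\end{enumerate}
\end{prop}

\begin{proof}
Up to a unit, $\Phi(u_0,S)$ is an Eisenstein polynomial of degree $q+1$. Hence $v(u_1)=\epsilon_1$, and $u_0=P_0(u_1)$ by lemma \ref{branch}. If $v(u_n)=\epsilon_n$ and $u_{n-1}=P_{n-1}(u_n)$, then $u_{n+1}$ is one of the $q$ other roots of $\Phi_{n-1}(S,u_n)$. These have valuation $\epsilon_n/q$, so they are the roots of an Eisenstein polynomial over $K_n$. By lemma \ref{branch} again, $u_n=P_n(u_{n+1})$. This proves (1).

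Item (2) holds for $n=0$ because $q+1$ is prime to $p$. If $n\geq1$, then $z_{n+1}^q\equiv u_n\equiv u_{n+1}^q \bmod\aa$, so that $z_{n+1}=u_{n+1}(1+w)$ with $v(w)>0$. Item (2) of lemma \ref{branch} gives $(q-1)v(w)=1-(q+1)\epsilon_{n+1}$, that is $v(w)=(N_n-1)\epsilon_{n+1}$.

Therefore $K_1/K$ is tamely ramified and, for $n\geq1$, the extension $K_{n+1}/K_n$ has the single ramification break $N_n-1$. These breaks increase strictly and $(N_n-1)/d_{n+1}$ tends to $1/(q-1)$. By \cite[\S 1.4]{Win83}, $K_\infty/K$ is strictly APF and the $K_n$ form its canonical tower of elementary extensions.
\end{proof}

\section{Formal modules of height two}

In this section, we fix a conjugation $\sigma$, we show that the Hecke correspondence is given by a hermitian Kronecker series, and we deduce theorems \ref{thmA} and \ref{thmB}.

Let $\mathbf X$ be the formal $\O_F$-module over $\F_q$ obtained by reducing the Lubin-Tate module of $\pi T+T^{q^2}$. The series $\Pi(T)=T^q$ is an endomorphism of $\mathbf X$ with $\Pi^2=[\pi]$, and $\mathrm{End}_k(\mathbf X)=\O_D$. We use the following classical results, for which we refer to \cite[\S 4]{Dri74}, \cite{GH94} and \cite{Lub67}.

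\begin{theo}\label{classical}
There is a formal $\O_F$-module $\X$ over $\O_F[\![X]\!]$ lifting $\mathbf X$, with $[\pi](T)\equiv XT^q \bmod(\pi,T^{q+1})$, such that the following hold for every complete noetherian local $\O_F$-algebra $A$.
\begin{enumerate}
\item Every lift of $\mathbf X$ to $A$ is isomorphic, by an isomorphism lifting the identity, to the specialization $\X_a$ at a unique $a\in\m_A$.
\item A homomorphism $\X_a\to\X_b$ is determined by its reduction.
\item If $A$ is a domain of characteristic zero and $C$ is a finite submodule of $\X_a(\m_A)$, then $\psi_C(T)=\prod_{c\in C}(T+_{\X_a}c)$ is a homomorphism from $\X_a$ to a formal module over $A$. Every homomorphism from $\X_a$ that kills $C$ factors through $\psi_C$.
\end{enumerate}
\end{theo}

If $a\in\m_K$, the series $[\pi]$ of $\X_a$ is congruent to $T^{q^2}$ modulo $\pi$. Hence $\X_a$ is a Lubin-Tate module for $(K,\pi)$. By \cite{LT65}, these modules are all isomorphic over $\O_K$, and their automorphism group is $\O_K^\times$.

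\begin{prop}\label{hecke}
There is a hermitian Kronecker series $\Phi_{\mathrm H}$ such that, for $a,b\in\m_{\Qpbar}$, we have $\Phi_{\mathrm H}(a,b)=0$ if and only if $\Pi$ lifts to a homomorphism $\X_a\to\X_b$. This condition is symmetric in $a$ and $b$.
\end{prop}

\begin{proof}
Let $A$ be the integral closure of $\O_F[\![X]\!]$ in the field generated by the $\pi$-torsion points of $\X$. These points form a plane over $\F_q$. For each of its $q+1$ lines $C$, we have $\psi_C\equiv T^q \bmod\m_A$. The target of $\psi_C$ is thus a lift of $\mathbf X$, and we let $Y_C\in\m_A$ be its parameter. Let
$$\Phi=-\prod_C(Y-Y_C)\in\O_F[\![X]\!][Y].$$
The kernel of a lift of $\Pi$ to $\X_a$ is a line of $\X_a[\pi]$. By theorem \ref{classical}, we get that $\Phi(a,b)=0$ if and only if $\Pi$ lifts to some $\psi:\X_a\to\X_b$. In that case $[\pi]=\psi'\circ\psi$, where $\psi':\X_b\to\X_a$ also lifts $\Pi$, so that $\Phi(b,a)=0$.

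Let $a\in\m_K$ and $\Phi(a,b)=0$. The points of exact order $\pi$ and $\pi^2$ of the Lubin-Tate module $\X_a$ have valuations $1/(q^2-1)$ and $1/(q^4-q^2)$. Applying $\psi_C$, we see that $\X_b[\pi]$ has $q-1$ points of valuation $q/(q^2-1)$ and $q^2-q$ points of valuation $1/(q^3-q)$. The coefficient of $T^q$ in the series $[\pi]$ of $\X_b$ therefore has valuation $1/(q+1)$, and so has $b$. Hence $-\Phi(a,Y)$ is an Eisenstein polynomial.

In particular, $\Phi(0,0)$ is a uniformizer, and $\Phi(a,Y)$ has $q+1$ distinct roots for all $a\in\m_K$. The remainder of the Weierstrass division of $\Phi(Y,X)$ by $\Phi$ vanishes at all these roots, and so it is zero. Exchanging $X$ and $Y$, we see that $\Phi(Y,X)$ and $\Phi$ generate the same ideal.

Now let $\mathfrak p$ be a prime of $A$ above $(\pi)$. Modulo $\mathfrak p$, the series $[\pi]$ vanishes to order exactly $q$ at $0$, so that the $\pi$-torsion points lying in $\mathfrak p$ form a line $C$. Then $\psi_C\equiv T^q \bmod\mathfrak p$, whence $Y_C\equiv X^q \bmod\mathfrak p$. Thus $Y-X^q$ divides $\overline\Phi$, and by symmetry so does $X-Y^q$. Since $-\overline\Phi$ and $-\kappa$ are distinguished polynomials of degree $q+1$ in $Y$, they are equal. We conclude by lemma \ref{h90}.
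\end{proof}

Let $(u_n)$ be a chain for $\Phi_{\mathrm H}$ with $u_0=a$, and let $C_n$ be the kernel of the lift $\X_a\to\X_{u_n}$ of $\Pi^n$. By theorem \ref{classical}, the roots of $\Phi_{\mathrm H}(u_n,Y)$ correspond bijectively to the lines of $\X_{u_n}[\pi]$. The root $u_{n-1}$ corresponds to the image of $\X_{u_{n-1}}[\pi]$. The condition $u_{n+1}\neq u_{n-1}$ therefore says that $C_{n+1}/C_{n-1}$ is cyclic, and this holds for all $n$ if and only if all the $C_n$ are cyclic. We obtain the following:

\begin{lemm}\label{lines}
The chains for $\Phi_{\mathrm H}$ starting at $a$ are in $\G_{K(a)}$-equivariant bijection with the increasing sequences of submodules $C_n\simeq\O_F/\pi^n$ of $\X_a(\m_{\Qpbar})$, that is, with the $F$-lines in the rational Tate module of $\X_a$. The terms $u_1,\dots,u_n$ and the submodule $C_n$ determine each other.
\end{lemm}

\begin{coro}\label{ringclass}
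If $\Phi$ is isomorphic to a hermitian Kronecker series and $(u_n)$ is a chain for $\Phi$ with $u_0\in\m_K$, then $K(u_n)$ is the ring class field of $K/F$ of level $n$, for all $n\geq 1$.
\end{coro}

\begin{proof}
By proposition \ref{LTlemma}, we may assume that $\Phi=\Phi_{\mathrm H}$, and we argue as in \cite{Gro86}. The Tate module of $\X_{u_0}$ is free of rank one over $\O_K$, and $\G_K$ acts on it by the Lubin-Tate character $\chi_\pi$. The stabilizer of $C_n$ in $\O_K^\times$ is $\O_F^\times(1+\pi^n\O_K)$. By \cite{LT65}, the fixed field of its inverse image under $\chi_\pi$ has norm group $\pi^{\mathbf Z}\O_F^\times(1+\pi^n\O_K)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmA}]
Items (1) and (2) follow from propositions \ref{LTlemma} and \ref{hecke}, and it is enough to prove (3) for $\Phi_{\mathrm H}$. For $\gamma\in\O_D^\times$, let $h_\gamma$ be the invertible series such that $\gamma$ lifts to an isomorphism $\X_T\to\X_{h_\gamma(T)}$ over $\O_K[\![T]\!]$. We have $\Pi\gamma\Pi^{-1}=\gamma^{(q)}$, and $h_{\gamma^{(q)}}=h_\gamma^\sigma$ since $\X$ is defined over $\O_F[\![X]\!]$. Hence $\gamma\mapsto(h_\gamma,h_\gamma^\sigma)$ is a homomorphism $\O_D^\times\to\Aut(\Phi_{\mathrm H})$, and it is trivial on $\O_F^\times$.

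The $\X_a$ with $a\in\m_K$ are all isomorphic, so that $\O_D^\times$ acts transitively on $\m_K$. The stabilizer of $0$ is $\Aut(\X_0)=\O_K^\times$. Under the bijection of lemma \ref{lines}, it acts on the chains starting at $0$ as it does on the $F$-lines of $K$. Therefore $\O_D^\times/\O_F^\times$ acts simply transitively on the set of chains with $u_0\in\m_K$.

On the other hand, if an automorphism $(h_0,h_1)$ fixes such a chain, then each $h_i(T)-T$ has infinitely many zeroes, and so vanishes. Hence $\Aut(\Phi_{\mathrm H})=\O_D^\times/\O_F^\times$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}]
We use the coordinate given by an isomorphism $\Phi_\pi\to\Phi_{\mathrm H}$. By example \ref{model}, the formulas $u_{n-1}=y_n^q+\pi/y_n$ and $u_n=y_n+(\pi/y_n)^q$ give a bijection between the solutions of \eqref{rec} and the chains for $\Phi_\pi$ starting at $a$. We have $K(y_n)=K(u_{n-1},u_n)$. If $a\in\m_K$, then $v(u_{n-1})>v(u_n)$, which forces $v(y_n)=v(u_n)$. The theorem now follows from lemma \ref{lines} and corollary \ref{ringclass}.
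\end{proof}

\section{Lifting the field of norms}

We go back to an arbitrary Kronecker series $\Phi$, with a chain $(u_n)$ such that $u_0\in\m_K$, and we keep the notation of section \ref{iterate}. The next proposition plays the role of Coleman's power series.

\begin{prop}\label{coleman}
Let $\Psi$ be a Kronecker series with branches $Q_n$. Let $n_0\geq 1$ and, for $n\geq n_0$, let $w_n$ be a uniformizer of $K_n$, with $Q_n(w_{n+1})=w_n$. There is a unique isomorphism $(h_0,h_1):\Phi\to\Psi$ such that $h_n(u_n)=w_n$ for all $n\geq n_0$.
\end{prop}

\begin{proof}
Uniqueness holds because a nonzero element of $\O_K[\![T]\!]$ has finitely many zeroes.

Modulo $\aa$, the ring $\O_{K_n}$ is $k[t]/(t^{M_n})$, with $t=u_n$ and $M_n=\lceil d_n/2\rceil$. Write $w_n\equiv f_n(u_n)\bmod\aa$ with $f_n\in k[t]$. Since $u_n\equiv u_{n+1}^q$ and $w_n\equiv w_{n+1}^q$, we have $f_n\equiv f_{n+1}^{(q)}\bmod t^{M_n}$. Hence the $f_{2n}$ converge to a series $f$ of order one, and the $f_{2n+1}$ converge to $f^{(q)}$. Let $h_0$ and $h_1$ be any lifts of $f$ and $f^{(q)}$. The errors $e_n=w_n-h_n(u_n)$ then belong to $K_n\cap\aa$. By lemma \ref{reduction}, we have
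\begin{equation}\label{approx}
\Psi(h_0(X),h_1(Y))=\pi^m\delta\quad\text{in }B_\Phi
\end{equation}
with $m=1$ and $\delta\in B_\Phi$.

Assume that \eqref{approx} holds for some $m\geq1$. Let $\delta_n$ be the value of $\delta$ at $(u_n,u_{n+1})$ if $n$ is even, and at $(u_{n+1},u_n)$ if $n$ is odd. Then $\delta_n\equiv\delta_{[i]}(u_{n+1})\bmod\aa$ for $n\equiv i\bmod 2$. Let $z_{n+1}=h_{n+1}(u_{n+1})$. We have $\Psi_n(h_n(u_n),z_{n+1})=\pi^m\delta_n$, and lemma \ref{branch} describes the roots of $\Psi_n(S,z_{n+1})$. This gives
\begin{equation}\label{est1}
v\big(h_n(u_n)-Q_n(z_{n+1})\big)=m+v(\delta_n)-\epsilon_{n+1}.
\end{equation}
Item (3) of the same lemma gives
\begin{equation}\label{est2}
v\big(w_n-Q_n(z_{n+1})\big)\geq v(e_{n+1})+1/3.
\end{equation}
Hence $v(e_n)\geq\min(m-\epsilon_{n+1},\,v(e_{n+1})+1/3)$. Iterating this inequality, we get
\begin{equation}\label{est3}
v(e_n)\geq m-\epsilon_{n+1}\quad\text{for all }n\geq n_0.
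\end{equation}

By item (2) of lemma \ref{reduction}, we can modify $h_0$ and $h_1$ by multiples of $\pi^m$ so as to remove from each $\delta_{[i]}/U_i$ the terms whose exponent is $1$ modulo $q$. Suppose that, after doing so, some $\delta_{[i]}$ is nonzero. Its order $j$ satisfies $j\not\equiv1\bmod q$, and $v(\delta_n)=j\epsilon_{n+1}$ for large $n\equiv i \bmod 2$. Along these $n$, the valuation \eqref{est1} tends to $m$, while by \eqref{est3} the valuation \eqref{est2} is eventually greater than $m+1/4$. Hence
$$v(e_n)=m+(j-1)\epsilon_{n+1}$$
for some $n$. This is impossible, since $e_n\in K_n$ and $v(K_n^\times)=q\epsilon_{n+1}\mathbf Z$. Therefore $\delta\in\pi B_\Phi$, and \eqref{approx} holds with $m+1$ in place of $m$.

In the limit we obtain an isomorphism $\Phi\to\Psi$. It satisfies \eqref{est3} for every $m$, so that $e_n=0$.
\end{proof}

\begin{coro}
If two Kronecker series have chains that start in $\m_K$ and generate the same field $K_\infty$, then they are isomorphic.
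\end{coro}

\begin{proof}
The two chains generate the same fields $K_n$ by proposition \ref{tower}, so that proposition \ref{coleman} applies.
\end{proof}

Assume now that $K_\infty/K$ is Galois, with group $\Gamma$. By proposition \ref{tower}, each $K_n/K$ is Galois. For $g\in\Gamma$, proposition \ref{coleman} gives an automorphism $(F_{g,0},F_{g,1})$ of $\Phi$ such that
$$F_{g,n}(u_n)=g(u_n)$$
for all $n\geq1$, and also for $n=0$ by \eqref{commute}. By uniqueness, $F_{g,i}\circ F_{g',i}=F_{g'g,i}$.

Following \cite{Ber14}, a \emph{lift} of the action of $\Gamma$ on the field of norms $X_K(K_\infty)=k(\!(t)\!)$ consists of elements $P$ and $F_g$ of $\A_K$ such that $\overline P(t)=t^{q^2}$, $\overline F_g(t)=g(t)$, $F_g\circ P=P\circ F_g$ and $F_g\circ F_{g'}=F_{g'g}$. It is \emph{of finite height} if $P\in\O_K[\![T]\!]$.

\begin{prop}\label{lift}
The series $F_g=F_{g,1}\in\O_K[\![T]\!]$ and $P=P_1\circ P_0$ form a lift of the action of $\Gamma$ on $X_K(K_\infty)$.
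\end{prop}

\begin{proof}
By \cite[\S\S 2.2 and 4.2]{Win83}, the ring of integers of $X_K(K_\infty)$ is the inverse limit of the rings $\O_{K_n}/(\aa\cap K_n)$, for $n\geq1$, under $x\mapsto x^q$. Its structure of $k$-algebra is the natural one at the odd levels. The element $t=(u_n)_n$ is a uniformizer, and $g(t)=\overline F_{g,1}(t)$. The series $F_{g,1}$ commutes with $P$ by \eqref{commute}.
\end{proof}

For $\Phi=\Phi_\pi$, both branches are equal to the function $s$ of theorem \ref{thmD}. That theorem thus follows from proposition \ref{lift} and corollary \ref{ringclass}.

\section{From Galois extensions to hermitian series}

In this section, we prove theorem \ref{thmC}. Corollary \ref{ringclass} shows that (2) implies (3), and (3) clearly implies (1). We therefore assume that $K_\infty/K$ is Galois, and we have to construct a conjugation of $K$. After translating $X$, we may assume that $u_0=0$. Let $\Gamma_n=\Gal(K_\infty/K_n)$, and let $\eta:\Gamma\to\O_K^\times$ be the character $\eta(g)=F_{g,0}'(0)$. We start by determining the fixed points of the series $F_{g,0}$.

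\begin{lemm}\label{wideg}
If $g\in\Gamma_n\setminus\Gamma_{n+1}$, then $F_{g,0}(T)-T$ and $F_{g,1}(T)-T$ have Weierstrass degree $N_n$.
\end{lemm}

\begin{proof}
If $f\in\O_K[\![T]\!]$ has Weierstrass degree $N$ and $z\in\m_{\Cp}$, then
\begin{equation}\label{wd}
\min(1,v(f(z)))=\min(1,Nv(z)).
\end{equation}
By proposition \ref{tower}, we have $v(F_{g,n+1}(u_{n+1})-u_{n+1})=N_n\epsilon_{n+1}<1$, which gives the result for $F_{g,n+1}$. The other series has the same Weierstrass degree, since $\overline F_{g,1}=\overline F_{g,0}^{(q)}$.
\end{proof}

\begin{lemm}
The character $\eta$ is injective.
\end{lemm}

\begin{proof}
Let $g\in\Gamma_n\setminus\Gamma_{n+1}$. For $m\leq n$, the series $F_{g,m}$ fixes $u_m$. Differentiating \eqref{commute} and using $P_m'(u_{m+1})\neq0$, we get $F_{g,m}'(u_m)=\eta(g)$ by induction on $m$. If $\eta(g)=1$, the conjugates of $u_n,u_{n-2},\dots$ are multiple zeroes of $F_{g,n}(T)-T$. This gives at least $2(d_n+d_{n-2}+\cdots)>N_n$ zeroes, contradicting lemma \ref{wideg}.
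\end{proof}

In particular, $\Gamma$ is abelian. If $g\notin\Gamma_1$, then $F_{g,1}$ has a unique fixed point $u_0'\in\m_K$ by lemma \ref{wideg}. By commutativity, $u_0'$ is fixed by $F_{g,1}$ for all $g\in\Gamma$. We choose a chain $(u_n')$ for the series $\Phi(Y,X)$, starting at $u_0'$. It satisfies $u'_{n-1}=P_n(u'_n)$.

\begin{prop}\label{fixed}
Let $g\in\Gamma_n\setminus\Gamma_{n+1}$.
\begin{enumerate}
\item We have $F_{g,m+1}(u_m')=u_m'$ for $m\leq n$.
\item The zeroes of $F_{g,0}(T)-T$ are simple. They are the $\G_K$-conjugates of the $u_m$ with $m\leq n$ even and of the $u_m'$ with $m\leq n$ odd.
\item We have $v(\eta(g)-1)=n$.
\end{enumerate}
\end{prop}

\begin{proof}
The sequence $(F_{g,m+1}(u_m'))_m$ is a chain for $\Phi(Y,X)$ starting at $u_0'$. Suppose that it first differs from $(u_m')_m$ at an index $m\leq n$. By proposition \ref{tower}, the difference has valuation $N_{m-1}\epsilon_m<1$. By \eqref{wd}, this valuation is at least $\min(1,N_n\epsilon_m)$, a contradiction. This proves (1).

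The points listed in (2) are therefore zeroes of $F_{g,0}(T)-T$. There are $N_n$ of them, so that (2) follows from lemma \ref{wideg}. Hence $F_{g,0}(T)-T$ is the product of $T$, of $n$ Eisenstein polynomials and of a unit, which gives (3).
\end{proof}

By local class field theory, there is a $\Qp$-linear map $\ell:K\to K$ such that the additive character $\log\eta-\ell\circ\log\chi_\pi$ of $\G_K$ is unramified. As before, $\chi_\pi$ is the Lubin-Tate character of $(K,\pi)$. We write
$$\ell=\sum_{\iota:K\to\Qpbar}a_\iota\cdot\iota,\qquad a_\iota\in\Qpbar.$$

\begin{coro}\label{rank}
The map $\ell$ has rank $[K:\Qp]/2$.
\end{coro}

\begin{proof}
Since $K_\infty/K$ is totally ramified, the image $V$ of $\ell$ is spanned by $\log\eta(\Gamma)$. By item (3) of proposition \ref{fixed}, $\log\eta$ identifies $\Gamma_n$ with $V\cap\pi^n\O_K$ for large $n$. If $e=v(p)$, this gives $p^{\dim V}=[\Gamma_n:\Gamma_{n+e}]=q^e$, while $p^{[K:\Qp]}=q^{2e}$.
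\end{proof}

We will show that at most two of the $a_\iota$ are nonzero. Say that an additive character $\lambda:\G_K\to\Qpbar$ is \emph{admissible} if there is $c\in\Cp$ such that $\lambda(g)=g(c)-c$ for all $g$ in an open subgroup. Unramified characters are admissible. By Tate's theorems, $\iota\circ\log\chi_\pi$ is admissible if and only if $\iota$ is not the inclusion (see \cite[\S\S 3.3 and 4]{Tat67} and \cite[Ch. III, Appendix]{Ser68}). For $\tau\in\G_{\Qp}$, the character $\tau\circ\log\eta$ is therefore admissible if and only if $a_\iota=0$ for $\iota=\tau^{-1}|_K$. Let
$$\Sigma=\{\tau\in\G_{\Qp}:\tau\circ\log\eta\text{ is not admissible}\}=\{\tau\in\G_{\Qp}:a_{\tau^{-1}|_K}\neq0\}.$$
The first description shows that $\Sigma\cdot\G_K=\Sigma$, and the second one that $\G_K\cdot\Sigma=\Sigma$.

In order to compute $\Sigma$, we define conjugates of the chain $(u_n)$, in the manner of \cite[\S 5]{Ber16}. Let $\tau\in\G_{\Qp}$, and let $r=r(\tau)$ be the power of $p$ with $1\leq r<q^2$ such that $\tau$ induces $x\mapsto x^r$ on $k$. The series $\Phi^\tau$ is a Kronecker series over $\tau(K)$, with branches $P_n^\tau$. For $n\geq3$, we have $u_n^r\in\mathcal U$.

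\begin{lemm}\label{conj}
There is a unique sequence $(w_n)_{n\geq3}$ in $\Cp$ such that $w_n\equiv u_n^r\bmod\aa$ and $P_n^\tau(w_{n+1})=w_n$. It depends only on $\tau|_K$, and $g(w_n)=F_{g,n}^\tau(w_n)$ for all $g\in\G_{K\cdot\tau(K)}$.
\end{lemm}

\begin{proof}
By item (1) of lemma \ref{branch}, the elements $P_n^\tau\circ\cdots\circ P_{m-1}^\tau(u_m^r)$ are congruent to $u_n^r$ modulo $\aa$. By item (3), they converge as $m\to\infty$, and a sequence in $\mathcal U$ which is compatible with the $P_n^\tau$ is determined by its reduction modulo $\aa$. This gives existence and uniqueness.

For $f\in\O_K[\![T]\!]$ and $z\in\m_{\Cp}$, we have $f^\tau(z^r)\equiv f(z)^r\bmod\aa$. Hence $g(w_n)$ and $F_{g,n}^\tau(w_n)$ are both congruent to $g(u_n)^r$. Both sequences are compatible with the $P_n^\tau$, the second one by \eqref{commute}, and so they are equal.
\end{proof}

\begin{lemm}\label{periodic}
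If $\tau\in\Sigma$ and $n\geq4$ is even, then $w_n$ is fixed by $F_{g,0}^\tau$ for some $g\neq1$ in $\Gamma$.
\end{lemm}

\begin{proof}
Let $w=w_n$ and $\lambda=\tau\circ\log\eta$. Let $\mathcal B$ be the algebra of analytic functions over $\tau(K)$ on the closed disc $v(z)\geq v(w)$. By the factorization in the proof of proposition \ref{fixed}, $F_{g,0}^\tau$ tends to $T$ in $\mathcal B$ as $g\to1$. Hence the automorphism $f\mapsto f\circ F_{g,0}^\tau$ of $\mathcal B$ tends to the identity in operator norm.

For $g$ near $1$, this automorphism is thus the exponential of its logarithm, which is a derivation $\xi_g(T)\,d/dT$ (compare with \cite[\S 4]{Lub94}). We have $\xi_g=\lambda(g)T+O(T^2)$. These derivations commute with one another, and so they are proportional. Hence $\xi_g=\lambda(g)\xi$ for a fixed $\xi\in\mathcal B$.

Let $\phi(s,z)$ be the flow of $\xi\,d/dT$. It is analytic and defined over $\tau(K)$, for $z$ in our disc and $s$ in a small disc $\Delta$ around $0$. It satisfies $\phi(s,\phi(s',z))=\phi(s+s',z)$, and $F_{g,0}^\tau(z)=\phi(\lambda(g),z)$ for $g$ near $1$. If $\xi(w)=0$, then $w$ is fixed by the flow and we are done.

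Otherwise, after shrinking $\Delta$, the map $s\mapsto\phi(s,w)$ is injective on $\Delta$ and has open image. There is then $s_0\in\Delta$ such that $\phi(s_0,w)\in\Qpbar$. For $g$ in a small enough open subgroup of $\G_K$, lemma \ref{conj} gives
$$\phi(s_0,w)=g(\phi(s_0,w))=\phi\big(g(s_0),F_{g,0}^\tau(w)\big)=\phi\big(g(s_0)+\lambda(g),w\big).$$
Hence $\lambda(g)=s_0-g(s_0)$, so that $\lambda$ is admissible and $\tau\notin\Sigma$.
\end{proof}

\begin{coro}\label{twocases}
If $\tau\in\Sigma$, then after replacing $\tau$ by an element of $\tau\G_K$, one of the following holds:
\begin{enumerate}
\item $r(\tau)=1$ and $\tau(u_n)=w_n\equiv u_n\bmod\aa$ for all $n\geq3$;
\item $r(\tau)=q$ and $\tau(u_n')=w_{n+1}\equiv u_n\bmod\aa$ for all $n\geq3$.
\end{enumerate}
\end{coro}

\begin{proof}
Let $n\geq4$ be even. By lemma \ref{periodic}, $\tau^{-1}(w_n)$ is one of the points listed in proposition \ref{fixed}, and its valuation is $r\epsilon_n$. Since $1\leq r<q^2$, there are two possibilities. Either $r=1$ and it is conjugate to $z_n=u_n$, or $r=q$ and it is conjugate to $z_n=u'_{n-1}$.

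We define $z_n$ by the same formula for odd $n$, so that $P_n(z_{n+1})=z_n$ in both cases. The closed sets $\{g\in\G_K:g(z_n)=\tau^{-1}(w_n)\}$ therefore decrease with $n$, and they are nonempty. We replace $\tau$ by $\tau g$, with $g$ in their intersection.
\end{proof}

\begin{lemm}\label{tilt}
Let $(z_n)$ be a chain for a Kronecker series over $\O_K$, with $z_0\in\m_K$. If $\gamma\in\G_{\Qp}$ acts trivially on $k$ and $\gamma(z_n)\equiv z_n\bmod\aa$ for large $n$, then $\gamma\in\G_K$.
\end{lemm}

\begin{proof}
Let $L$ be the completion of $\bigcup K(z_n)$. For $n\geq1$, the limit $t_n=\lim_m z_{n+m}^{q^m}$ exists in $L$, is congruent to $z_n$ modulo $\aa$, and is fixed by $\gamma$. Note that $0<v(t_1)<1/2$. Every $x\in\O_L$ can therefore be written as $f+t_1x'$, where $x'\in\O_L$ and $f$ is a polynomial in some $t_n$ whose coefficients are Teichm\"uller representatives of elements of $k$. Then $\gamma(x)-x=t_1(\gamma(x')-x')$. Iterating, we get $\gamma(x)=x$.
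\end{proof}

\begin{prop}\label{conjugation}
There is $\tau\in\Sigma$ with $r(\tau)=q$, and its restriction $\sigma$ to $K$ is a conjugation of $K$.
\end{prop}

\begin{proof}
By corollary \ref{twocases} and lemma \ref{tilt}, the $\tau\in\Sigma$ with $r(\tau)=1$ belong to $\G_K$. If there were no others, $\ell$ would be the multiplication by a scalar, contradicting corollary \ref{rank}. So the set $\Sigma_q$ of the $\tau\in\Sigma$ with $r(\tau)=q$ is not empty.

Let $\tau,\tau'\in\Sigma_q$ be normalized as in corollary \ref{twocases}. Then $\tau^{-1}\tau'$ acts trivially on $k$ and fixes the $u_n'$ modulo $\aa$. By lemma \ref{tilt}, it belongs to $\G_K$. Hence $\Sigma_q=\tau\G_K$. Since $\Sigma_q$ is also stable under left multiplication by $\G_K$, this group fixes $\tau(K)$ pointwise, and so $\sigma=\tau|_K$ is an automorphism of $K$.

We now have $\ell(x)=ax+b\,\sigma^{-1}(x)$ with $b\neq0$. The kernel of $\ell$ is a vector space over $F=K^\sigma$, and the quotient of two of its nonzero elements is fixed by $\sigma$. By corollary \ref{rank}, this kernel has dimension $[K:\Qp]/2$ over $\Qp$. It is therefore a line over $F$, and $[K:F]=2$.
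\end{proof}

\begin{proof}[Proof of theorem \ref{thmC}]
Let $\tau$ and $\sigma$ be as in proposition \ref{conjugation}, with $\tau$ normalized as in corollary \ref{twocases}. For $n\geq3$ and $g\in\G_{K_n}$, lemma \ref{conj} and proposition \ref{fixed} give
$$g(w_{n+1})=F_{g,n+1}^\tau(w_{n+1})=\tau\big(F_{g,n+1}(u_n')\big)=w_{n+1}.$$
Hence $w_{n+1}=\tau(u'_n)$ belongs to $K_n$, and it is a uniformizer of that field. The branches of $\Phi^*(X,Y)=\Phi^\sigma(Y,X)$ are the $P_{n+1}^\sigma$. Proposition \ref{coleman} therefore gives an isomorphism $(h_0,h_1):\Phi\to\Phi^*$ with $h_n(u_n)=w_{n+1}$. Since $w_{n+1}\equiv u_n\bmod\aa$ for all $n\geq 3$, we have $h_0\equiv h_1\equiv T\bmod\pi$.

Applying $*$, we see that $(h_1^\sigma,h_0^\sigma)$ is an isomorphism $\Phi^*\to\Phi$. Its composite with $(h_0,h_1)$ is trivial modulo $\pi$, hence trivial by lemma \ref{reduction}. Thus $h_0^\sigma$ is the inverse of $h_1$.

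Let $\Psi(X,Y)=\Phi(X,h_0^\sigma(Y))$. This is a Kronecker series isomorphic to $\Phi$, and $\Psi^*(X,Y)=\Phi^*(h_0(X),Y)$. The series $\Phi^*(h_0(X),h_1(Y))$ and $\Phi(X,Y)$ differ by a unit. Substituting $h_0^\sigma(Y)$ for $Y$, we find that $\Psi^*$ and $\Psi$ differ by a unit. By lemma \ref{h90}, $\Phi$ is isomorphic to a hermitian Kronecker series.
\end{proof}

\begin{rema}
The conditions of theorem \ref{thmC} are not automatic. Let $K$ be unramified over $\Qp$, so that it has only one conjugation, and let $\Phi=\kappa+\zeta p$ with $\zeta^{q^2-1}=1$. For $u_0=0$, we have $K_1=K((\zeta p)^{1/(q+1)})$. By Kummer theory, this field is the ring class field $K(p^{1/(q+1)})$ if and only if $\zeta^{q-1}=1$. Hence $K_\infty/K$ is Galois exactly when $\zeta^{q-1}=1$.
\end{rema}

\end{document}
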